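\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\en}{\operatorname{end}}

\begin{document}

\title[Deterministic counting of self-avoiding walks]{Deterministic approximate counting of self-avoiding walks in five or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $d\ge5$ the number of $n$-step self-avoiding walks on $\Z^d$ can be approximated within a factor $1\pm\vep$ by a deterministic algorithm in time $\exp(O((\log(n/\vep))^8))$. Earlier deterministic algorithms need time exponential in a power of $n$. The algorithm builds a weighted list of quasi-polynomially many walks which reproduces, for all obstacles at once, the proportion of self-avoiding walks that miss the obstacle.

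As a consequence, the connective constant, the amplitude and the diffusion constant can be computed to accuracy $\vep$ in deterministic time $\exp(O((\log(1/\vep))^8))$. The proof works at the critical point and uses neither exponential decay of correlations nor a zero-free region.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An $n$-step \textbf{self-avoiding walk} on $\Z^d$ is a nearest-neighbour path $\omega(0)=0,\omega(1),\dots,\omega(n)$ whose vertices are distinct. Let $\mathcal S_n$ be the set of such walks and $c_n=\#\mathcal S_n$. By submultiplicativity \cite{HM}, the limit
\[
\mu=\lim_{n\to\infty}c_n^{1/n}
\]
exists, and $c_n\ge\mu^n$ for all $n$. The number $\mu$ is the \textbf{connective constant}. No formula for $c_n$ or $\mu$ is known on $\Z^d$ for any $d\ge2$, and computing them is one of the oldest problems about this model \cite{MS}.

The enumeration methods used in practice in dimension three and higher, such as the lace expansion \cite{CLS} and length doubling \cite{SBB}, take time exponential in $n$. The best published bound that we know is due to Zbarsky \cite{Zb}, who computes $c_n$ in time
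\[
\exp\bigl(O(n^{1-1/d}\log n)\bigr).
\]
For $d\ge5$, Hara and Slade \cite{HS1,HS2} proved that $c_n$ is asymptotic to a constant times $\mu^n$. The error terms in these asymptotics are powers of $n$. Feeding them with exact counts therefore gives $\mu$ to accuracy $\vep$ only in time exponential in a power of $1/\vep$.

Random bits change the picture. The dimerization algorithm of Suzuki \cite{Su} and Alexandrowicz \cite{Al} samples a walk by sampling two halves recursively and rejecting them if they meet. Randall and Sinclair \cite{RS} gave a randomized approximation scheme for $c_n$ which runs in polynomial time when $d\ge5$. This raises the question of how much of the gain can be kept without randomness. The standard tools of deterministic approximate counting are correlation decay \cite{We} and interpolation in a zero-free region \cite{Ba,PR}. Neither applies in an evident way, because $c_n$ is governed by the critical point, where correlations decay only like a power of the distance.

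We prove that quasi-polynomial time suffices in every dimension $d\ge5$. For each $\kappa>2+d/(d-4)$, the number $c_n$ can be approximated within a factor $1\pm\vep$ in deterministic time
\[
\exp\Bigl(O\bigl((\log(n/\vep))^{\kappa}\bigr)\Bigr)
\]
(Theorem \ref{thm:count}). Thus $\kappa=8$ works for all $d\ge5$, and $\kappa=4$ works for $d\ge9$. The constant $\mu$ is obtained in time $\exp(O((\log(1/\vep))^\kappa))$ (Proposition \ref{prop:constants}). We do not reach polynomial time, and we prove nothing for $d\le4$.

Our method, \textbf{sparse dimerization}, glues short walks into long ones, choosing the pieces along a walk on an expander graph instead of independently. This use of expanders comes from the generator of Impagliazzo, Nisan and Wigderson \cite{INW}. To analyse it we use sandwiching polynomials, in the manner of Bazzi \cite{Bz}, built from the polynomials of Kahn--Linial--Samorodnitsky \cite{KLS} and Buhrman--Cleve--de Wolf--Zalka \cite{BCWZ}. The main new step is a bound of random-walk type on the multi-point functions of the lists that the algorithm produces (Proposition \ref{prop:chain}). It controls events whose probability is far smaller than the accuracy of those lists.

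\medskip

The rest of this section states the results. Section \ref{sec:defs} explains the idea informally, collects the basic lemmas and gives the algorithm. Section \ref{sec:proof} proves its correctness and bounds its running time. Section \ref{sec:appl} derives the counting theorem and the applications, and Section \ref{sec:limits} discusses the scope of the method. Three elementary lemmas are proved in Appendix \ref{app:minor}.

\subsection{Preliminaries}

Fix $d\ge5$. For an $n$-step walk $\omega$ put
\[
\en(\omega)=\omega(n),\qquad V(\omega)=\{\omega(1),\dots,\omega(n)\}.
\]
Let $c_n(x)$ be the number of $\omega\in\mathcal S_n$ with $\en(\omega)=x$, and define
\[
b_n(x)=\mu^{-n}c_n(x),\qquad G(x)=\sum_{n\ge0}b_n(x).
\]
The function $G$ is the critical two-point function. We write $*$ for convolution on $\Z^d$ and $\|\cdot\|_p$ for the norm of $\ell^p(\Z^d)$. We use two published results.

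\begin{theorem}[{Hara--Slade \cite[Theorem 1.1]{HS1}, \cite{HS2}}]\label{thm:HS}
For $d\ge5$ there are positive constants $\mathsf A$ and $\mathsf D$ such that
\[
c_n=\mathsf A\mu^n\bigl(1+O(n^{-1/5})\bigr),\qquad
\frac1{c_n}\sum_x|x|^2c_n(x)=\mathsf D\,n\bigl(1+O(n^{-1/5})\bigr).
\]
Moreover $G(x)$ is finite for every $x$.
\end{theorem}

The finiteness of $G$ is part of the bubble condition proved in those papers, and their error exponents are better than $1/5$.

\begin{theorem}[{Hara \cite[Theorem 1.1]{Ha}}]\label{thm:Hara}
For $d\ge5$ we have $G(x)=O(|x|^{2-d})$ as $|x|\to\infty$.
\end{theorem}

For the main theorems we need only the following consequences. There is $A\ge1$ with
\begin{equation}\label{eq:H1}
\mu^n\le c_n\le A\mu^n\qquad(n\ge0),
\end{equation}
and
\begin{equation}\label{eq:H2}
\|G\|_q<\infty\qquad\text{for every }q>\frac d{d-2}.
\end{equation}
Note that $d/(d-2)<2$.

\subsection{Main results}

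Running times count bit operations, and implied constants depend on $d$ and $\kappa$. The accuracy $\vep$ is given as a negative power of $2$.

\begin{theorem}\label{thm:count}
Let $d\ge5$ and $\kappa>2+d/(d-4)$. There is a deterministic algorithm which, given $n\ge1$ and $\vep$, outputs a rational number $\widehat c$ with
\[
|\widehat c-c_n|\le\vep\,c_n
\]
in time $\exp(O((\log(n/\vep))^\kappa))$.
\end{theorem}

To glue pieces together we need to know more about them than their number. The right class of statistics is the following.

\begin{definition}
Let $F$ assign a set $F(z)\subset\Z^d$ to every $z\in\Z^d$. The associated \textbf{obstacle test} is the function
\[
\tau(\omega)=\one\bigl\{V(\omega)\cap F(\en(\omega))=\varnothing\bigr\}.
\]
\end{definition}

The sets $F(z)$ are arbitrary. For walks of positive length, taking $F(z)=\{z\}$ forbids the endpoint $z$. Hence $\one\{\en(\omega)\in U\}$ is an obstacle test for every $U\subset\Z^d$.

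A \textbf{list} is a measure with finite support and non-negative rational weights, written down by listing its atoms. We write $\nu(f)$ for the integral of $f$ against $\nu$. Let $\sigma_n$ be the counting measure on $\mathcal S_n$.

\begin{theorem}\label{thm:list}
Let $d\ge5$ and $\kappa>2+d/(d-4)$. There is a deterministic algorithm which, given $n\ge1$ and $\vep$, outputs in time $\exp(O((\log(n/\vep))^\kappa))$ a list $\nu_n$ on $\mathcal S_n$ such that
\[
|\nu_n(\tau)-\sigma_n(\tau)|\le\vep\,\mu^n\qquad\text{for every obstacle test }\tau .
\]
\end{theorem}

\subsection{Application I: The constants of the model}

The constants in Theorem \ref{thm:HS} are called the amplitude and the diffusion constant.

\begin{proposition}\label{prop:constants}
Let $d\ge5$ and $\kappa>2+d/(d-4)$. Each of $\mu$, $\mathsf A$ and $\mathsf D$ can be computed with error at most $\vep$ in deterministic time $\exp(O((\log(1/\vep))^\kappa))$.
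\end{proposition}

\subsection{Application II: Walks in a domain}

For $\Omega,U\subset\Z^d$ with $0\in\Omega$, let $c_n(\Omega,U)$ be the number of walks in $\mathcal S_n$ that stay in $\Omega$ and end in $U$. A single list estimates all these numbers.

\begin{proposition}\label{prop:domain}
Let $\nu_n$ be the list in Theorem \ref{thm:list}. For all $\Omega$ and $U$, the $\nu_n$-weight of the walks that stay in $\Omega$ and end in $U$ differs from $c_n(\Omega,U)$ by at most $\vep c_n$. In particular,
\[
\sum_{x\in\Z^d}\bigl|\nu_n(\en(\omega)=x)-c_n(x)\bigr|\le2\vep\,c_n .
\]
\end{proposition}

\section{Sparse dimerization, Definitions, and Basic Lemmas}\label{sec:defs}

\subsection{Heuristic explanation}

This subsection is motivation only. Suppose that we have good lists of short walks. If we concatenate a few of them in all possible ways and discard the results that are not self-avoiding, we get a good list of longer walks. But its size is a power of the old size, and repeating this step gives exponential growth. If instead we keep only the tuples along short walks on an expander, the size is merely multiplied by a fixed factor. Integrals of product functions $f_1(\omega^1)\cdots f_r(\omega^r)$ are almost unchanged.

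Once the endpoints of the pieces are fixed, avoiding an outside obstacle is a product function. Avoiding one another is not. However, the number $N$ of collisions between the pieces is a sum of polynomially many product functions. So the expander also preserves the integrals of low-degree polynomials in $N$, and we want to trap $\one\{N=0\}$ between two such polynomials.

To do this well on the whole range $0\le N\le n$ would need degree about $\sqrt n$. But $N$ is rarely large. For two simple random walks in dimension $d\ge5$, the tail of the number of common points decays roughly like $\exp(-s^{1-2/d})$ \cite{KMSS,AS}. Chebyshev polynomials of polylogarithmic degree suffice for any tail $\exp(-s^a)$ with $a>1/2$.

The difficulty is that we need such a tail for the lists, not for the true self-avoiding walk. It has to hold down to probabilities much smaller than the error of the lists, so it cannot be transferred by approximation. We prove it directly. To bound the weight of the walks through given points, we forget the mutual avoidance between a piece containing one of the points and the other pieces. This loses a constant factor at each level. If every level multiplies the length by a large constant $B$, the total loss is a small power of the length, and \eqref{eq:H2} leaves room to absorb it. We also average over the lengths of the pieces, so that only the two-point function $G$ appears and no local limit theorem is needed.

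\subsection{Definitions and Basic Lemmas}

Let $\omega^1,\dots,\omega^r$ be self-avoiding walks of positive length. Put
\[
y_a=\en(\omega^1)+\dots+\en(\omega^a),\qquad V_0=\{0\},\qquad V_a=y_{a-1}+V(\omega^a)\quad(1\le a\le r),
\]
with $y_0=0$. The \textbf{collision count} of the tuple is
\[
N=\sum_{0\le a<b\le r}\#(V_a\cap V_b).
\]
The concatenation of $\omega^1,\dots,\omega^r$ is self-avoiding exactly when $N=0$. We evaluate an obstacle test on a tuple by evaluating it on the concatenation, so $\tau=1$ when $V_1\cup\dots\cup V_r$ misses $F(y_r)$.

\begin{definition}
A \textbf{product function} on $X_1\times\dots\times X_r$ is a function $f_1(x_1)\cdots f_r(x_r)$ with $|f_a|\le1$ for all $a$. For a real function $f$ on a product of finite sets, $\|f\|_\otimes$ is the infimum of $\sum_i|c_i|$ over all ways of writing $f$ as a linear combination of product functions with coefficients $c_i$.
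\end{definition}

This is a norm, and $\|fg\|_\otimes\le\|f\|_\otimes\|g\|_\otimes$. The next lemma is the usual mixing property of expander walks, in the form that we need.

\begin{lemma}\label{lem:sparse}
Let $\nu^1,\dots,\nu^r$ be lists with total masses $Z_1,\dots,Z_r$ and at most $m$ atoms each. Let $\lambda\in(0,1)$ be rational and $s=\lceil\log_2(m/\lambda)\rceil$. There is a list $\pi$ on the product of their supports, with at most $2^s(2s/\lambda)^{2r}$ atoms, such that
\[
\bigl|\pi(f)-(\nu^1\otimes\dots\otimes\nu^r)(f)\bigr|\le2r\lambda\,Z_1\cdots Z_r\,\|f\|_\otimes
\]
for every $f$. For fixed $r$, it can be computed deterministically in time polynomial in $m/\lambda$ and the size of the input.
\end{lemma}

\begin{proof}
If some $Z_a$ is zero, take $\pi=0$. Otherwise, by rounding cumulative sums, choose maps $\phi_a$ from $\mathbb F_2^s$ to the support of $\nu^a$ such that each atom $x$ has probability within $2^{-s}$ of $\nu^a(x)/Z_a$ under the uniform measure on $\mathbb F_2^s$.

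By \cite{AGHP} (see also \cite{NN}), one can construct in time polynomial in $s/\lambda$ a multiset $E\subset\mathbb F_2^s$ of size at most $(2s/\lambda)^2$ on which every non-trivial character has average at most $\lambda$ in absolute value. Let $\pi$ be $Z_1\cdots Z_r$ times the law of
\[
\bigl(\phi_1(u),\ \phi_2(u+e_1),\ \dots,\ \phi_r(u+e_1+\dots+e_{r-1})\bigr),
\]
where $u\in\mathbb F_2^s$ and $e_1,\dots,e_{r-1}\in E$ are independent and uniform.

It suffices to treat a product function $f=f_1\cdots f_r$. Work in $L^2$ of the uniform probability on $\mathbb F_2^s$. Let $\mathcal M_a$ be multiplication by $f_a\circ\phi_a$, and let $\mathcal Tg(u)$ be the average of $g(u+e)$ over $e\in E$. Then
\[
\frac{\pi(f)}{Z_1\cdots Z_r}=\langle1,\mathcal M_1\mathcal T\mathcal M_2\cdots\mathcal T\mathcal M_r1\rangle .
\]
All these operators are contractions. The characters diagonalize $\mathcal T$, so it is within $\lambda$ of the projection onto the constants. Replacing each $\mathcal T$ by this projection costs at most $(r-1)\lambda$ and gives the product of the means of the $f_a\circ\phi_a$. Each mean is within $m2^{-s}\le\lambda$ of $\nu^a(f_a)/Z_a$.
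\end{proof}

The proofs of the next three lemmas are in Appendix \ref{app:minor}. A \textbf{composition} of $n$ is a tuple $\bn=(n_1,\dots,n_r)$ of positive integers whose sum $|\bn|$ is $n$.

\begin{lemma}\label{lem:renewal}
Let $\ell\ge1$ be an integer. Let $u_\ell(n)$ be the sum of $(2\ell)^{-r}$ over all compositions $(n_1,\dots,n_r)$ of $n$ with $\ell\le n_a<3\ell$ for every $a$. Then
\[
\frac1{4\ell}\le u_\ell(n)\le\frac1\ell\qquad(n\ge\ell).
\]
\end{lemma}

\begin{lemma}\label{lem:poly}
Let $L\ge2$ and $T\ge2L$ be integers, and put $D=L+\lceil\sqrt{TL}\,\log T\rceil$. There is a polynomial $P(s)=\prod_{i=1}^D(1-s/s_i)$, with all $s_i\ge1$, such that
\[
P(s)^2\le4T^{-2L}\Bigl(1+(8s/T)^{2D}\Bigr)\qquad\text{for every integer }s\ge1.
\]
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $d/(d-2)<q<p<2$ and $\alpha=1-q/p$. There is a constant $C$ such that
\[
\Bigl\|\sum_{n\ge\ell}b_n\Bigr\|_p\le C\ell^{-\alpha}\qquad\text{for every integer }\ell\ge1.
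\]
\end{lemma}

\subsection{The algorithm}\label{subsec:algorithm}

We may assume that $\kappa$ is rational. As $p$ decreases to $d/(d-2)$, the number
\[
\beta=2-\frac2p
\]
decreases to $4/d$. Fix $d/(d-2)<q<p<2$ with $2+1/(1-\beta)<\kappa$, and put $\alpha=1-q/p$. Then fix a real number $t$ and an integer $B$ with
\begin{equation}\label{eq:tB}
\frac{1+\beta}{1-\beta}<t<2\kappa-5,\qquad B^\alpha\ge64A^2 .
\end{equation}
Put $R=3B$. From now on $C$ denotes a constant that depends only on $d$, $\kappa$ and these choices. Its value may change from line to line.

Given the input length and $\vep$, let $J\ge0$ be least such that $M=3B^J$ exceeds the input length. Put
\[
L=\lceil\log_2(M/\vep)\rceil,\qquad\lambda=2^{-\lceil L^{\kappa-1}\rceil}.
\]
If $M$ is below a constant $M_0$, specified below, the algorithm enumerates all walks and outputs the counting measure. Otherwise it builds lists $\nu_n$ for all $1\le n<M$, as follows. Let
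\[
\ell_j=B^j,\qquad I_j=\{\ell_j,\dots,3\ell_j-1\}\qquad(0\le j\le J).
\]
We say that $n$ has \textbf{level} $0$ if $n\in\{1,2\}$, and level $j+1$ if $3\ell_j\le n<3\ell_{j+1}$. Every element of $I_j$ has level $j$.

\begin{enumerate}
\item At level $0$, put $\nu_n=\sigma_n$.
\item Let $n$ have level $j+1$. For each composition $\bn=(n_1,\dots,n_r)$ of $n$ with parts in $I_j$, let $\pi_\bn$ be the list given by Lemma \ref{lem:sparse} for $\nu_{n_1},\dots,\nu_{n_r}$. Here $r\le R$, and we take $m$ to be the largest number of atoms of a list of level $j$.
\item Delete from $\pi_\bn$ the tuples with $N\ne0$, and concatenate each remaining tuple. Let $\nu_n$ be the average of the resulting lists with the weights
\[
w(\bn)=\frac{(2\ell_j)^{-r}}{u_{\ell_j}(n)} .
\]
\end{enumerate}

The weights $w(\bn)$ sum to $1$ over the compositions of $n$, and by Lemma \ref{lem:renewal}
\begin{equation}\label{eq:w}
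w(\bn)\le4\ell_j\,(2\ell_j)^{-r}.
\end{equation}

The remaining parameters appear only in the analysis. Put $T=\lceil L^t\rceil$, and take $D$ and $P$ from Lemma \ref{lem:poly}. Then $D=O(L^{(t+1)/2}\log L)$, so \eqref{eq:tB} gives $D^{1+\beta}=o(T)$ and $DL=o(L^{\kappa-1})$ as $L\to\infty$. Also $L\ge\log_2M$ and $T^{-L}\le(\vep/M)^{\log_2T}$. Hence, for any given constant $C$, all sufficiently large $M$ satisfy
\begin{equation}\label{eq:large}
T\ge2L,\qquad CD^{1+\beta}\le T,\qquad M^{CD}\lambda\le T^{-L}\le\vep M^{-C},
\end{equation}
uniformly in $\vep$. We use \eqref{eq:large}, and the requirement that $M$ be large, finitely many times, with constants that do not depend on $M_0$. We choose $M_0$ to cover all these uses.

\section{Proof of Theorem \ref{thm:list}}\label{sec:proof}

\noindent\textbf{Overview of this section.}
The proof is an induction on the level. Subsection \ref{subsec:step} bounds the error at level $j+1$ by the error at level $j$ and the gap between two sandwiching polynomials. Subsection \ref{subsec:chain} bounds the weight of the walks of level $j$ through given points. Subsection \ref{subsec:moments} turns this into a moment bound for $N$, which shows that the gap is small. Subsection \ref{subsec:close} completes the induction and counts operations.

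\medskip

For $\bn\in I_j^r$ write $\nu_\bn=\nu_{n_1}\otimes\dots\otimes\nu_{n_r}$. A bar denotes multiplication by $\mu^{-\text{length}}$. Thus $\bar\nu_n=\mu^{-n}\nu_n$ and $\bar\sigma_n=\mu^{-n}\sigma_n$, while $\bar\nu_\bn=\mu^{-|\bn|}\nu_\bn$ and $\bar\pi_\bn=\mu^{-|\bn|}\pi_\bn$. Define
\[
\delta_j=\max_{n\text{ of level }j}\ \sup_\tau\,|\bar\nu_n(\tau)-\bar\sigma_n(\tau)|,\qquad
\zeta_j=\max_{1\le r\le R}\ \max_{\bn\in I_j^r}\ \bar\nu_\bn\bigl(N\,P(N)^2\bigr),
\]
where $\tau$ runs over obstacle tests. If $\delta_j\le1$, then by \eqref{eq:H1} each $\bar\nu_n$ of level $j$ has mass at most $A+1$. In that case Lemma \ref{lem:sparse} gives
\begin{equation}\label{eq:mix}
|\bar\pi_\bn(f)-\bar\nu_\bn(f)|\le C\lambda\|f\|_\otimes
\end{equation}
for the compositions with parts in $I_j$ used by the algorithm.

All tuples below consist of at most $R$ walks of length less than $M$. Their sets $V_a$ therefore lie in the box
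\[
\Lambda=\{x\in\Z^d:\|x\|_\infty\le RM\},\qquad\#\Lambda\le M^C .
\]

\subsection{The error of one step}\label{subsec:step}

\begin{lemma}\label{lem:norms}
As functions of a tuple, every obstacle test $\tau$ and the collision count satisfy
\[
\|\tau\|_\otimes\le M^C,\qquad\|N\|_\otimes\le M^C,\qquad\|P(N)\|_\otimes\le M^{CD}.
\]
\end{lemma}

\begin{proof}
Write $1$ as the sum of the product functions $\prod_a\one\{\en(\omega^a)=z_a\}$ over $z_1,\dots,z_r\in\Lambda$. There are at most $M^C$ terms. On the support of one term all the $y_a$ are fixed, so $V_a$ depends only on $\omega^a$. There $\tau$ is a product function, and
\[
N=\sum_{a<b}\sum_{x\in\Lambda}\one\{x\in V_a\}\one\{x\in V_b\}
\]
is a sum of at most $M^C$ product functions. Finally, $P(N)$ is a product of $D$ factors $1-N/s_i$ with $s_i\ge1$.
\end{proof}

\begin{lemma}\label{lem:hybrid}
Suppose $\delta_j\le1$. For $r\le R$, $\bn\in I_j^r$ and every obstacle test $\tau$,
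\[
\bigl|\bar\nu_\bn(\tau\one\{N=0\})-\bar\sigma_{|\bn|}(\tau)\bigr|\le C\delta_j .
\]
\end{lemma}

\begin{proof}
Concatenation is a bijection from the tuples in $\mathcal S_{n_1}\times\dots\times\mathcal S_{n_r}$ with $N=0$ onto $\mathcal S_{|\bn|}$. Hence
\[
\bar\sigma_{|\bn|}(\tau)=(\bar\sigma_{n_1}\otimes\dots\otimes\bar\sigma_{n_r})(\tau\one\{N=0\}).
\]
Fix all the walks except $\omega^a$. We claim that $\tau\one\{N=0\}$ is then an obstacle test of $\omega^a$. Indeed, the value $z=\en(\omega^a)$ determines $y_r$ and all $V_b$ with $b\ne a$. If two of these sets meet, or if one with $b\ge1$ meets $F(y_r)$, put $F'(z)=\{z\}$. Otherwise put
\[
F'(z)=\Bigl(F(y_r)\cup\bigcup_{b\ne a}V_b\Bigr)-y_{a-1}.
\]
The test associated with $F'$ is the required function.

So replacing one factor $\bar\sigma_{n_a}$ by $\bar\nu_{n_a}$ changes the integral by at most $(A+1)^{R-1}\delta_j$. We replace the factors one at a time.
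\end{proof}

\begin{proposition}\label{prop:step}
If $j<J$ and $\delta_j\le1$, then
\[
\delta_{j+1}\le C\delta_j+\zeta_j+M^{CD}\lambda .
\]
\end{proposition}

\begin{proof}
Let $n$ have level $j+1$, let $\tau$ be an obstacle test, and put $f=\tau\one\{N=0\}$. Since $P(0)=1$ and $N$ is a non-negative integer,
\[
f_-:=\tau\,(1-N)P(N)^2\ \le\ f\ \le\ \tau\,P(N)^2=:f_+ .
\]
We have $f_+-f_-\le NP(N)^2$, and $\|f_\pm\|_\otimes\le M^{CD}$ by Lemma \ref{lem:norms}. For each composition $\bn$ used to build $\nu_n$, \eqref{eq:mix} gives
\[
\bar\pi_\bn(f)\le\bar\pi_\bn(f_+)\le\bar\nu_\bn(f_+)+M^{CD}\lambda\le\bar\nu_\bn(f)+\zeta_j+M^{CD}\lambda .
\]
The same argument with $f_-$ gives the matching lower bound. Now $\bar\nu_n(\tau)=\sum_\bn w(\bn)\bar\pi_\bn(f)$, and Lemma \ref{lem:hybrid} completes the proof.
\end{proof}

\subsection{Walks through given points}\label{subsec:chain}

We call the level $j\le J$ \textbf{good} if
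\[
\delta_i\le M^{-3}\ \text{ for all }i\le j,\qquad\zeta_i\le M^{-3}\ \text{ for all }i<j .
\]
Let $\mathcal E(x_1,\dots,x_k)$ be the event that there are times $1\le t_1<\dots<t_k$ with $\omega(t_h)=x_h$ for every $h$.

\begin{proposition}\label{prop:chain}
Suppose that level $j$ is good. There is $K:\Z^d\to[0,\infty)$ with $\|K\|_p\le C$ such that
\[
\bar\nu_n\bigl(\mathcal E(x_1,\dots,x_k)\bigr)\le M^C\prod_{h=2}^kK(x_h-x_{h-1})
\]
for all $n\in I_j$, $1\le k\le2D$ and $x_1,\dots,x_k\in\Z^d$.
\end{proposition}

\begin{proof}
For $i\le j$ we average over the length and record the endpoint:
\[
Q_i(x_1,\dots,x_k;z)=\frac1{2\ell_i}\sum_{n\in I_i}\bar\nu_n\bigl(\mathcal E(x_1,\dots,x_k)\cap\{\en(\omega)=z\}\bigr).
\]
For $i<j$ we define a kernel for a run of consecutive pieces of level $i$:
\[
g_i(x)=\sum_{r=1}^R\ \sum_{\bn\in I_i^r}(2\ell_i)^{-r}\,\bar\nu_\bn\bigl(P(N)^2\,\one\{y_r=x\}\bigr).
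\]
Let $\iota$ be the indicator function of the origin, which is the identity for convolution. Let $\eta=M^{-3}/\#\Lambda$ and $\theta=\eta\one_\Lambda$. Put
\[
\gamma_i=\iota+g_i+\theta .
\]
Finally, starting from $H_0=K_0=A\cdot\one\{\|x\|_\infty\le2\}$, define
\begin{equation}\label{eq:HK}
H_{i+1}=\gamma_i*H_i,\qquad K_{i+1}=K_i+(2/B)^i\,\gamma_i*H_i*H_i .
\end{equation}
Note that $H_i(0)\ge1$ for all $i$.

\begin{claim}\label{claim:Q}
For $i\le j$ and $1\le k\le2D$,
\[
Q_i(x_1,\dots,x_k;z)\le(2/B)^i\,H_i(x_1)\,\Bigl(\prod_{h=2}^kK_i(x_h-x_{h-1})\Bigr)\,H_i(z-x_k).
\]
\end{claim}

\begin{proof}
For $i=0$ the left side is at most $A$. When it is non-zero, each of the $k+1$ kernel factors on the right equals $A$. So the claim holds for $i=0$.

Assume it for some $i<j$. We may suppose that $Q_{i+1}(x_1,\dots,x_k;z)\ne0$. Then $x_1$, the differences $x_h-x_{h-1}$, and $z-x_k$ all lie in $\Lambda$.

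Fix a composition $\bn$ with $r$ parts in $I_i$. Consider a weakly increasing map $\varphi:\{1,\dots,k\}\to\{1,\dots,r\}$. Call the pieces in its image \emph{marked}, and call each maximal run of consecutive unmarked pieces a \emph{group}. For a group $\mathcal G$, let $N_{\mathcal G}$ be the collision count of the sub-tuple formed by its pieces. Let $\chi_\varphi$ be the indicator of the event that $y_r=z$ and that each marked piece $\omega^a$, translated by $y_{a-1}$, visits the points $x_h$ with $\varphi(h)=a$ in order, at positive times. Put
\[
\Phi_\bn=\sum_\varphi\chi_\varphi\prod_{\mathcal G}P(N_{\mathcal G})^2\ \ge\ 0 .
\]
Suppose that the concatenation is self-avoiding, lies in $\mathcal E(x_1,\dots,x_k)$ and ends at $z$. Then $\chi_\varphi=1$ for some $\varphi$, and every $N_{\mathcal G}$ vanishes, so $\Phi_\bn\ge1$.

There are at most $R^k$ maps $\varphi$ and at most $R$ groups. After the endpoints of the pieces are fixed, $\chi_\varphi$ is a product function. As in Lemma \ref{lem:norms}, it follows that $\|\Phi_\bn\|_\otimes\le M^{CD}$. We apply \eqref{eq:mix} and then \eqref{eq:w}, using $4\ell_i/(2\ell_{i+1})=2/B$. This gives
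\begin{equation}\label{eq:Qstep}
Q_{i+1}(x_1,\dots,x_k;z)\le\frac2B\sum_{r=1}^R\sum_{\bn\in I_i^r}(2\ell_i)^{-r}\,\bar\nu_\bn(\Phi_\bn)+M^{CD}\lambda .
\end{equation}

We now bound the main term. A pair $(\bn,\varphi)$ is determined by three pieces of data: a partition of $x_1,\dots,x_k$ into consecutive runs, one for each marked piece; the numbers of unmarked pieces before, between and after the marked ones; and the lengths of all the pieces. Since all terms are non-negative, we may let each of these numbers range freely over $\{0,\dots,R\}$.

The measure $\bar\nu_\bn$ is a product. So once we fix the partition and the points where the marked pieces start and end, the sum factorizes. A possibly empty group with displacement $x$ contributes $\gamma_i'(x)$, where $\gamma_i'=\iota+g_i$. A marked piece from $y$ to $y'$ carrying $x_h,\dots,x_{h'}$ contributes
\[
Q_i(x_h-y,\dots,x_{h'}-y;\,y'-y).
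\]
Insert the induction hypothesis, and sum over the start and end points. Two consecutive points $x_{h-1},x_h$ in the same run then give the factor $K_i(x_h-x_{h-1})$. Two consecutive points in different runs give $(2/B)^i(H_i*\gamma_i'*H_i)(x_h-x_{h-1})$. A partition is a choice between these two cases for each $h$. Hence the main term of \eqref{eq:Qstep} is at most
\begin{multline}\label{eq:main}
(2/B)^{i+1}\,(\gamma_i'*H_i)(x_1)\\
\times\Bigl(\prod_{h=2}^k\bigl(K_i+(2/B)^i\gamma_i'*H_i*H_i\bigr)(x_h-x_{h-1})\Bigr)(\gamma_i'*H_i)(z-x_k).
\end{multline}

Replacing $\gamma_i'$ by $\gamma_i=\gamma_i'+\theta$ turns \eqref{eq:main} into the claimed bound for $i+1$. Since $H_i(0)\ge1$, both $\theta*H_i$ and $\theta*H_i*H_i$ are at least $\eta$ on $\Lambda$. Also $(2/B)^{i+1}\ge1/M$. For non-negative numbers we have $\prod(a_h+a_h')\ge\prod a_h+\prod a_h'$, so the replacement increases \eqref{eq:main} by at least
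\[
(\eta/M)^{k+1}\ge(\eta/M)^{2D+1}.
\]
As $M/\eta\le M^C$, \eqref{eq:large} shows that this is at least the error term in \eqref{eq:Qstep}.
\end{proof}

\begin{claim}\label{claim:K}
For $i\le j$ we have $(2/B)^i\|H_i\|_1^2\le C(32A^2B)^i$ and $\|K_i\|_p\le C$.
\end{claim}

\begin{proof}
Let $i<j$, $r\le R$ and $\bn\in I_i^r$. Apply Lemma \ref{lem:hybrid} to the tests $\one\{\en(\omega)\in U\}$, and use $P(N)^2\one\{N\ge1\}\le NP(N)^2$. We find that the function
\[
x\mapsto\bar\nu_\bn\bigl(P(N)^2\one\{y_r=x\}\bigr)
\]
is within $C\delta_i+\zeta_i\le CM^{-3}$ of $b_{|\bn|}$ in $\ell^1$. For each $r$, the weights $(2\ell_i)^{-r}$ sum to $1$ over $I_i^r$. Since $\|\theta\|_1=M^{-3}$, we obtain
\[
f_i:=g_i+\theta=\sum_{r=1}^R\sum_{\bn\in I_i^r}(2\ell_i)^{-r}b_{|\bn|}+e_i,\qquad\|e_i\|_p\le\|e_i\|_1\le M^{-2}.
\]
By \eqref{eq:H1}, the double sum has $\ell^1$-norm at most $RA$. By Lemma \ref{lem:renewal}, it is pointwise at most $\ell_i^{-1}\sum_{n\ge\ell_i}b_n$. Using Lemma \ref{lem:tail} and $\ell_i\le M$, we get
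\begin{equation}\label{eq:gamma}
\|\gamma_i\|_1\le RA+2\le4AB,\qquad\|f_i\|_p\le CB^{-(1+\alpha)i}.
\end{equation}
The first bound gives $\|H_i\|_1\le C(4AB)^i$ for $i\le j$, which is the first assertion. Together with the second bound and \eqref{eq:tB}, it yields
\begin{equation}\label{eq:decay}
(2/B)^i\,\|f_i\|_p\,\|H_i\|_1^2\le C\bigl(32A^2B^{-\alpha}\bigr)^i\le C\,2^{-i}\qquad(i<j).
\end{equation}

Put $v_i=(2/B)^i\|H_i*H_i\|_p$. We have $\gamma_i*\gamma_i=\iota+f_i*(\iota+\gamma_i)$. By Young's inequality, \eqref{eq:gamma} and \eqref{eq:decay},
\[
v_{i+1}\le\frac2Bv_i+\frac2B(1+4AB)\,C2^{-i}\le\frac12v_i+C2^{-i}.
\]
Hence $\sum_{i\le j}v_i\le C$. Finally, \eqref{eq:HK} and \eqref{eq:decay} give $\|K_{i+1}-K_i\|_p\le v_i+C2^{-i}$, and we sum over $i$.
\end{proof}

Take $K=K_j$. For $n\in I_j$ we have
\[
\bar\nu_n\bigl(\mathcal E(x_1,\dots,x_k)\bigr)\le2\ell_j\sum_zQ_j(x_1,\dots,x_k;z).
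\]
By the two claims, this is at most $2\ell_j(2/B)^j\|H_j\|_1^2\le M^C$ times $\prod_{h=2}^kK(x_h-x_{h-1})$.
\end{proof}

\subsection{Moments of the collision count}\label{subsec:moments}

\begin{proposition}\label{prop:gap}
If level $j$ is good, then $\zeta_j\le M^CT^{-L}$.
\end{proposition}

\begin{proof}
Put $k=2D$, and let $K$ be as in Proposition \ref{prop:chain}. For $n\in I_j$ and a set $S\subset\Z^d$ of $k$ points, define
\[
\rho_n(S)=\bar\nu_n\bigl(S\subset V(\omega)\bigr),\qquad W(S)=\sum\ \prod_{h=2}^kK(x_h-x_{h-1}),
\]
where the sum runs over the $k!$ orderings $(x_1,\dots,x_k)$ of $S$. Then $\rho_n(S)\le M^CW(S)$, and $\rho_n(S)=0$ unless $S\subset\Lambda$.

We bound $W$ in two ways. First, H\"older's inequality gives $\sum_{x\in S}K(x-y)\le\|K\|_p\,k^{1-1/p}$ for every $y$. Summing over $x_k,\dots,x_1\in S$ in turn, without requiring them to be distinct, we get
\[
W(S)\le\bigl(Ck^{1-1/p}\bigr)^k .
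\]
Second, H\"older's inequality for the sum over orderings gives
\[
\sum_{S\subset\Lambda}W(S)^p\le(k!)^{p-1}\sum_{x_1\in\Lambda}\ \sum_{x_2,\dots,x_k\in\Z^d}\ \prod_{h=2}^kK(x_h-x_{h-1})^p\le M^C\bigl(Ck^{p-1}\bigr)^k .
\]
Since $(1-1/p)(2-p)+(p-1)=\beta$, writing $W^2=W^{2-p}W^p$ yields
\[
\sum_S\rho_n(S)^2\le M^C\bigl(Ck^\beta\bigr)^k .
\]
For $u\in\Z^d$ put $X_u(\omega,\omega')=\#\bigl(V(\omega)\cap(u+V(\omega'))\bigr)$. By the Cauchy--Schwarz inequality, for $n,n'\in I_j$,
\begin{equation}\label{eq:binom}
(\bar\nu_n\otimes\bar\nu_{n'})\left(\binom{X_u}k\right)=\sum_S\rho_n(S)\rho_{n'}(S-u)\le M^C\bigl(Ck^\beta\bigr)^k .
\end{equation}

Now let $r\le R$ and $\bn\in I_j^r$. The set $V_0$ contributes at most $R$ to $N$. So if $N\ge2R^2k$, there are $1\le a<b\le r$ with
\[
\#(V_a\cap V_b)\ge\frac N{2R^2}\ge k .
\]
The left side equals $X_u(\omega^a,\omega^b)$ for $u=y_{b-1}-y_{a-1}\in\Lambda$. Since $\binom Xk\ge(X/k)^k$ for $X\ge k$, every tuple satisfies
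\[
N^k\le(2R^2k)^k\Biggl(1+\sum_{1\le a<b\le r}\ \sum_{u\in\Lambda}\binom{X_u(\omega^a,\omega^b)}k\Biggr).
\]
We integrate this, using \eqref{eq:binom} and the fact that each factor of $\bar\nu_\bn$ has mass at most $A+1$. The result is
\[
\bar\nu_\bn(N^k)\le M^C\bigl(Ck^{1+\beta}\bigr)^k .
\]
Finally, $N\le M^C$, and $NP(N)^2$ vanishes when $N=0$. By Lemma \ref{lem:poly},
\[
\bar\nu_\bn\bigl(NP(N)^2\bigr)\le M^C\,T^{-2L}\Biggl(1+\Bigl(\frac{CD^{1+\beta}}T\Bigr)^{2D}\Biggr).
\]
By \eqref{eq:large}, the last bracket is at most $2$.
\end{proof}

\subsection{Accuracy and running time}\label{subsec:close}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Level $0$ is good, because $\delta_0=0$. Suppose that level $j<J$ is good, so that all lower levels are good too. By Propositions \ref{prop:step} and \ref{prop:gap} and \eqref{eq:large}, there are constants $C_1,C_2\ge1$, independent of $j$, such that
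\[
\zeta_i\le M^{C_2}T^{-L},\qquad\delta_{i+1}\le C_1\delta_i+M^{C_2}T^{-L}\qquad(i\le j).
\]
Since $B^J\le M$, it follows that
\[
\delta_{j+1}\le J\,C_1^J\,M^{C_2}T^{-L}\le M^CT^{-L}.
\]
By \eqref{eq:large}, both $\zeta_j$ and $\delta_{j+1}$ are at most $\vep M^{-3}$. So level $j+1$ is good. By induction, $\delta_j\le\vep$ for every $j\le J$, which is the required accuracy.

Let $m_j$ be the largest number of atoms of a list of level $j$. Trivially $m_j\le(2d)^M$, so the number $s$ in Lemma \ref{lem:sparse} is $O(M+\log(1/\lambda))$. Each length uses at most $M^{R+1}$ compositions. Hence $m_{j+1}\le m_j(M/\lambda)^C$, and
\[
m_j\le(M/\lambda)^{C(J+1)}\le\exp(CL^\kappa)\qquad(j\le J).
\]

The weights can be kept exactly. The numbers $(2\ell_j)^Ru_{\ell_j}(n)$ are integers of size at most $M^C$. So a common denominator for level $j+1$ is the $R$-th power of one for level $j$, multiplied by an integer with $(M\log(1/\lambda))^{O(1)}$ bits. As $R^J\le M^2$ and all masses are at most $C(2d)^M$, every weight has $(M\log(1/\lambda))^{O(1)}$ bits.

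The total time is therefore polynomial in $M$, $1/\lambda$ and $\max_jm_j$. Since $M=O(n)$ for the input length $n$, it is $\exp(O((\log(n/\vep))^\kappa))$.
\end{proof}

\section{Proof of Theorem \ref{thm:count} and Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Output the total mass of $\nu_n$. The constant function $1$ is the obstacle test with $F(z)=\varnothing$ for all $z$. By Theorem \ref{thm:list} and \eqref{eq:H1}, the error is at most $\vep\mu^n\le\vep c_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:domain}]
Use the test with $F(z)=\Z^d\setminus\Omega$ for $z\in U$ and $F(z)=\{z\}$ for $z\notin U$. For the last statement take $\Omega=\Z^d$, and let $U$ be first the set where $\nu_n(\en(\omega)=x)>c_n(x)$ and then its complement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constants}]
Take $n=\lceil C\vep^{-5}\rceil$ with $C$ large. Apply Theorem \ref{thm:list} to the lengths $n$ and $2n$, with an accuracy $\vep'$ between $n^{-2}/2$ and $n^{-2}$. This takes time $\exp(O((\log(1/\vep))^\kappa))$. Let $\widehat c_n$ and $\widehat c_{2n}$ be the masses of the two lists. By Theorem \ref{thm:HS},
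\[
\widehat c_n^{\,1/n}=\mu+O(1/n),\qquad\frac{\widehat c_n^{\,2}}{\widehat c_{2n}}=\mathsf A+O(n^{-1/5}).
\]
Every endpoint satisfies $|x|^2\le n^2$. So Proposition \ref{prop:domain} and Theorem \ref{thm:HS} give
\[
\frac{\nu_n\bigl(|\en(\omega)|^2\bigr)}{n\,\widehat c_n}=\mathsf D+O(n^{-1/5})+O(n\vep').
\]
For $C$ large, each error is at most $\vep/2$. The $n$-th root can be found to accuracy $\vep/2$ by bisection.
\end{proof}

\section{Generalizations and Limitations}\label{sec:limits}

The proofs of Theorems \ref{thm:count} and \ref{thm:list} use the lattice only through translation invariance, the boundedness of the steps, \eqref{eq:H1} and \eqref{eq:H2}. Consider self-avoiding walks with any finite set of steps in $\Z^d$, and suppose that $c_n\le A\mu^n$ and $G\in\ell^q$ for some $1<q<2$. After enlarging $\Lambda$ and the support of $H_0$ by the range of the steps, the same proof gives both theorems for every
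\[
\kappa>2+\frac q{2-q}.
\]
This covers the sufficiently spread-out models in dimensions $d\ge5$, by \cite[Theorem 6.1.1]{MS} and \cite{HHS}.

For $d\le4$ both hypotheses are expected to fail, and the number of collisions between two long walks is expected to be unbounded. Our argument gives nothing there. The result is also not a practical method, since the constant $B$ in \eqref{eq:tB} is very large.

Two features keep the running time above polynomial. The sandwiching polynomials need growing degree, which forces $1/\lambda$ to be superpolynomial. In addition, the size of the lists is multiplied by a power of $1/\lambda$ at each of the $J$ levels.

\begin{question}
For $d\ge5$, can $c_n$ be approximated within a factor $1\pm\vep$ in deterministic time polynomial in $n/\vep$? Is there a deterministic quasi-polynomial algorithm for $d=2,3,4$?
\end{question}

\appendix

\section{Proof of minor lemmas}\label{app:minor}

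\begin{proof}[Proof of Lemma \ref{lem:renewal}]
Let $I=\{\ell,\dots,3\ell-1\}$ and $u=u_\ell$, and set $u(n)=0$ for $n<\ell$. Splitting off the last part of a composition gives
\[
u(n)=\frac1{2\ell}\Bigl(\one\{n\in I\}+\sum_{s\in I}u(n-s)\Bigr).
\]
We prove both bounds by induction on $n$. If $n\in I$, then at most $\ell$ terms of the sum are non-zero, so $1/(2\ell)\le u(n)\le1/\ell$.

If $n\ge3\ell$, then $u(n)$ is an average of earlier values, so $u(n)\le1/\ell$. For $3\ell\le n<4\ell$, the arguments $n-s$ include $\ell,\dots,2\ell$. These lie in $I$, where $u\ge1/(2\ell)$, and hence $u(n)\ge1/(4\ell)$. For $n\ge4\ell$, all the arguments are at least $\ell$, and the lower bound passes to the average.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
This is the construction of \cite{KLS,BCWZ}, with a bound beyond $T$ added. Let $m=D-L$, let $\mathrm{Ch}_m$ be the Chebyshev polynomial of degree $m$, and put
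\[
P(s)=\prod_{i=1}^L\Bigl(1-\frac si\Bigr)\cdot\frac{\mathrm{Ch}_m\bigl(\frac{T+L-2s}{T-L}\bigr)}{\mathrm{Ch}_m\bigl(\frac{T+L}{T-L}\bigr)} .
\]
Then $P(0)=1$, and the $D$ roots of $P$ are real and lie in $[1,T]$. For $x\ge1$ we have $\frac12(x+\sqrt{x^2-1})^m\le\mathrm{Ch}_m(x)\le(2x)^m$. Hence the denominator is at least
\[
\frac12\Bigl(\frac{\sqrt T+\sqrt L}{\sqrt T-\sqrt L}\Bigr)^m\ge\frac12e^{2m\sqrt{L/T}}\ge\frac12T^{2L}.
\]
At the integers $1\le s\le L$ we have $P(s)=0$. At an integer $s>L$, the first product has absolute value $\binom{s-1}L\le s^L$.

If $L<s\le T$, the argument of the numerator lies in $[-1,1]$, so $|P(s)|\le2T^{-L}$. If $s>T$, it has absolute value between $1$ and $4s/T$, so
\[
|P(s)|\le2T^{-2L}s^L(8s/T)^m\le2T^{-L}(8s/T)^D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Put $G_\ell=\sum_{n\ge\ell}b_n$. Cutting a walk after $s$ steps gives $b_n\le b_s*b_{n-s}$ for $0\le s\le n$. Summing over $0\le s<\ell$ and $n\ge\ell$, we get $\ell\,G_\ell\le G*G$. By the Cauchy--Schwarz inequality, $\|G_\ell\|_\infty\le\|G\|_2^2/\ell$. Therefore
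\[
\|G_\ell\|_p\le\|G\|_q^{q/p}\,\|G_\ell\|_\infty^{1-q/p}\le C\ell^{-\alpha},
\]
where both norms of $G$ are finite by \eqref{eq:H2}.
\end{proof}

\end{document}
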